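\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,stmaryrd}
\usepackage[text={480pt,640pt},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\None}{\mathbb{N}^{(1)}}
\newcommand{\NB}{\mathbb{N}^{\mathrm{B}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\M}{\mathcal{M}}
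\newcommand{\f}{\mathfrak{f}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\norma}{\operatorname{\mathsf{norm}_\gamma}}
\newcommand{\mass}{\operatorname{\mathsf{mass}}}
\newcommand{\cvd}{\xrightarrow[\epsilon\to0]{(d)}}

\title{A short proof of the zooming-in theorem for the stable tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stable tree, Kesten tree, absolute continuity, zero-one law}
\subjclass[2020]{60J80, 60G55, 60G52}

\begin{document}

\begin{abstract}
Nassif proved that the stable tree of unit mass, magnified around its root,
converges to an independent Kesten tree. We give a short proof of this theorem.
Once the tree is rescaled so that the branch to a uniform leaf has length one,
the law of the subtrees along that branch is absolutely continuous with respect
to a Poisson law, and the zero-one law makes the density disappear near the
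root. No estimate on trees is needed and the density is never computed. The
argument removes the Lipschitz condition on the test functions and weakens the
condition on the zooming speed. It also yields the limits of the additive
functionals of mass and height with large exponents.
\end{abstract}

\maketitle

\section{Introduction}
The stable tree of index $\gamma\in(1,2]$ is the random compact real tree that
records the genealogy of a continuous-state branching process with mechanism
$\psi(\lambda)=\lambda^\gamma$. It is one of the L\'evy trees of Le Gall and Le
Jan \cite{LGLJ}, and for $\gamma=2$ it is a multiple of Aldous' Brownian tree
\cite{Aldous}; the standard references are Duquesne and Le Gall
\cite{DLG02,DLG05}. Its infinite counterpart, the Kesten tree, is a half-line
carrying a Poisson collection of compact subtrees, see \cite{Aldous} and
Duquesne \cite{Duquesne}. Nassif \cite{Nassif} showed that the Kesten tree is
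what one sees when the stable tree of mass $1$ is magnified around its root,
and that this limit is independent of the tree one started from. The purpose of
this note is to give a short proof of that theorem.

We use the notation of \cite{Nassif}, and we set $\kappa=1-1/\gamma$. Write
$\T$ for the space of compact real trees $T$ with a root $\emptyset$ and a
finite measure $\mu$, and $H(x)$ for the distance from $x\in T$ to the root.
For $a>0$, the tree $R_\gamma(T,a)$ is $T$ with its metric multiplied by $a$
and its measure by $a^{1/\kappa}$. Thus
$\norma(T)=R_\gamma(T,\mu(T)^{-\kappa})$ has mass $1$.

Under the probability measure $\None$, let $\cT$ be the stable tree of mass $1$
and let $U$ be a leaf sampled from $\mu$. The subtrees attached to the branch
$\llbracket\emptyset,U\rrbracket$ are denoted by $\cT_i$, their masses by
$\sigma_i$ and the heights of their attachment points by $h_i$. Given
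$\f\colon(0,\infty)\to(0,\infty)$, we keep the lowest fraction $\f(\epsilon)$
of the branch and magnify it by $\epsilon^{-1}$. The outcome is recorded by
either of the point measures
\begin{equation*}
\Lambda^\epsilon=\sum_{h_i\le\f(\epsilon)H(U)}
 \delta_{(\epsilon^{-1}h_i,\,R_\gamma(\cT_i,\epsilon^{-1}))},
\qquad
\mathcal N^\f_\epsilon(U)=\sum_{h_i\le\f(\epsilon)H(U)}
 \delta_{(\epsilon^{-1}h_i,\,\epsilon^{-1/\kappa}\sigma_i,\,\norma(\cT_i))}.
\end{equation*}
The Kesten tree is described by a Poisson point measure
$\Pi=\sum_{s}\delta_{(s,\sT_s)}$ on $[0,\infty)\times\T$ with intensity
$\dd s\,\NB[\dd T]$, where $\NB$ is defined in \eqref{eq:NB}. We always take
$\Pi$ independent of $(\cT,U)$.

\begin{thm}\label{thm:main}
Let $\gamma\in(1,2]$ and let $\Phi\colon[0,\infty)^2\times\T\to[0,\infty)$ be
any measurable function.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Suppose that $\f(\epsilon)\to0$ and $\f(\epsilon)/\epsilon\to\infty$ as
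$\epsilon\to0$. Then, in $\T\times[0,\infty)\times[0,\infty]$,
\begin{equation}\label{eq:main1}
\big(\cT,H(U),\langle\mathcal N^\f_\epsilon(U),\Phi\rangle\big)\cvd
\Big(\cT,H(U),\sum_{s\ge0}\Phi\big(s,\mu(\sT_s),\norma(\sT_s)\big)\Big).
\end{equation}
Moreover, with the vague topology on the last coordinate,
\begin{equation}\label{eq:vague}
(\cT,H(U),\Lambda^\epsilon)\cvd(\cT,H(U),\Pi).
\end{equation}
\item Suppose that $\f(\epsilon)=\epsilon$. Then, in
$\T\times[0,\infty)\times[0,\infty]$,
\begin{equation}\label{eq:main2}
\big(\cT,H(U),\langle\mathcal N^\f_\epsilon(U),\Phi\rangle\big)\cvd
\Big(\cT,H(U),\sum_{s\le H(U)}\Phi\big(s,\mu(\sT_s),\norma(\sT_s)\big)\Big).
\end{equation}
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{Nassif} under weaker hypotheses. There,
$\Phi(h,a,T)$ must be Lipschitz in $a$ uniformly in $(h,T)$, and part (i)
requires $\f(\epsilon)=o(\epsilon^{1/2})$.

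Let us explain where the simplification comes from. Like Nassif, we start from
Bismut's decomposition and scaling. The obstacle is that normalizing a tree
rescales every subtree by a factor which itself depends on the subtrees near
the root. In \cite{Nassif} this factor is replaced by one computed from the
upper part of the tree. That produces four error terms, which are controlled by
Gromov--Hausdorff--Prokhorov estimates, fractional moments and the two extra
hypotheses. We make no such replacement. We rescale the tree so that
$\llbracket\emptyset,U\rrbracket$ has length $1$, which cancels the factor. The
law of the subtrees is then absolutely continuous with respect to a Poisson
law, and $H(U)$ is a power of their total mass. Since the mass on the upper
half of the branch has a density, $H(U)$ can be treated as a free parameter
when we look at the lower half (Lemma \ref{lem:ac}). The zero-one law then
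gives the Poisson limit and its independence at the same time (Theorem
\ref{thm:uniform}).

Absolute continuity is a familiar tool for such questions. For the Brownian
tree, whose local limit goes back to \cite{Aldous}, see Curien and Le Gall
\cite[Proposition 3]{CLG}. The closest work after \cite{Nassif} is that of
Abraham and Delmas \cite{AD26}. They build a L\'evy tree of given mass from a
subordinator conditioned to die at a given level, a Doob transform studied in
\cite{CUB,KRS}, and deduce from its explicit density the local convergence to
the Kesten tree. This covers many branching mechanisms besides the stable ones,
but the convergence concerns the law of the large tree alone. To reach Theorem
\ref{thm:main} from their construction, one would still have to prove the
independence from $(\cT,H(U))$ and handle the random cut-off
$\f(\epsilon)H(U)$. Our proof needs neither the conditioned subordinator nor
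its identification with the conditioned tree.

Both of our steps have classical models. Rescaling to a branch of unit length
is the tree analogue of the pseudo-bridge of Biane, Le Gall and Yor \cite{BLY}.
It is related to the Poisson--Dirichlet description of the masses $\sigma_i$ by
Haas, Pitman and Winkel \cite{HPW}, and the heights $h_i$ (but not the
subtrees) are already divided by $H(U)$ in the proof in \cite{Nassif}. That a
trivial tail $\sigma$-field makes limits insensitive to a change of density is
the principle behind R\'enyi's mixing \cite{Renyi,AE}. Bisewski and Ivanovs
\cite{BI} use mixing in this way when zooming in on a L\'evy process.

We also recover the application given in \cite{Nassif}. Let $\h$ be the height
of $\cT$. For $r\le H(x)$, let $\cT_{r,x}$ be the subtree formed by the
descendants of the ancestor of $x$ at level $r$, with mass $\sigma_{r,x}$ and
height $\h_{r,x}$. Set
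\[
\Z_{\alpha,\beta}=\int_\cT\mu(\dd x)\int_0^{H(x)}
\sigma_{r,x}^\alpha\,\h_{r,x}^\beta\,\dd r .
\]

\begin{corollary}\label{cor:Z}
Let $\epsilon\to0$, and let $\alpha,\beta\ge0$ vary so that
$\epsilon^{1/\kappa}\alpha\to p$ and $\epsilon\beta\to c$, where
$p,c\in[0,\infty)$ and $p+c>0$. Then
\[
\big(\cT,\ \epsilon^{-1}\h^{-\beta}\Z_{\alpha,\beta}\big)\cvd
\Big(\cT,\ \int_0^\infty\e^{-pS_t-ct/\h}\,\dd t\Big),
\]
where $S$ is a subordinator with Laplace exponent $\gamma\lambda^\kappa$,
independent of $\cT$.
\end{corollary}

The choice $\epsilon=\alpha^{-\kappa}$ gives \cite[Theorem 1.2]{Nassif}, whose
case $\gamma=2$, $\beta=0$ is due to Fill and Janson \cite{FJ}. When
$\beta\to\infty$ and $\alpha^\kappa/\beta\to0$, the choice $\epsilon=1/\beta$
gives $\beta\h^{-\beta}\Z_{\alpha,\beta}\to\h$ in probability, which is
\cite[Theorem 1.3]{Nassif}.

Sections \ref{sec:trees} and \ref{sec:stable} contain the notation and the
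classical facts that we use. Theorem \ref{thm:main} is proved in Section
\ref{sec:zoom}, and Corollary \ref{cor:Z} in Section \ref{sec:Z}.

\section{Real trees and point measures}\label{sec:trees}
Trees are considered up to isometries preserving the root and the measure. With
the Gromov--Hausdorff--Prokhorov topology, $\T$ is a Polish space \cite{ABGM}
and $R_\gamma$ is continuous.

Let $\M_p$ be the set of point measures on $[0,\infty)\times\T$ that are
carried by trees of positive mass and are finite on each set
$[0,n]\times\{T\colon\mu(T)\ge1/n\}$. The vague topology on $\M_p$ is defined
by the bounded continuous test functions supported in one of these sets. It is
Polish, and its Borel $\sigma$-field is generated by the maps $m\mapsto m(A)$,
see \cite[Chapter 4]{Kallenberg}. For $m=\sum_j\delta_{(s_j,T_j)}\in\M_p$, put
\[
m_t=\sum_{s_j\le t}\delta_{(s_j,T_j)},\qquad
\theta_a m=\sum_j\delta_{(as_j,R_\gamma(T_j,a))},\qquad
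\mass(m)=\sum_j\mu(T_j).
\]
Then $\theta_a\theta_b=\theta_{ab}$, $\theta_a(m_t)=(\theta_am)_{at}$ and
$\mass(\theta_am)=a^{1/\kappa}\mass(m)$.

Let $T\in\T$ and $x\in T$, and write $x\wedge z$ for the most recent common
ancestor of $x$ and $z$. For $y\in\llbracket\emptyset,x\rrbracket$, the set
$T^y=\{z\in T\colon x\wedge z=y\}$ is a tree rooted at $y$. When it is not
reduced to $y$, it is the subtree attached at $y$. We set
$\M_x^T=\sum_y\delta_{(H(y),T^y)}$, the sum being over these points $y$.
Replacing $T$ by $R_\gamma(T,a)$ changes $(H(x),\M_x^T)$ into
$(aH(x),\theta_a\M_x^T)$. Hence, for $x\ne\emptyset$, the measure
\begin{equation}\label{eq:Xi}
\Xi(T,x)=\theta_{1/H(x)}\M_x^T
\end{equation}
does not change when $T$ is rescaled.

\section{The stable tree}\label{sec:stable}
Let $\N$ be the excursion measure of the stable tree and let $\sigma=\mu(\cT)$.
The following facts are standard, see \cite{DLG02,DLG05}.
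\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \textbf{Mass measure.} $\N$-a.e., the measure $\mu$ is diffuse, has full
support and is carried by the leaves, and $\cT\setminus\{\emptyset\}$ is
connected. In particular $\mass(\M_x^\cT)=\sigma$ for $\mu$-a.e.\ $x$.
Moreover $\N[1-\e^{-\lambda\sigma}]=\lambda^{1/\gamma}$ for $\lambda\ge0$.
\item \textbf{Scaling.} The image of $\N$ under $R_\gamma(\cdot,a)$ is
$a^{1/(\gamma-1)}\N$. Accordingly, the law $\None$ of the stable tree of mass
$1$ is the law of $\norma(\cT)$ under $\N[\,\cdot\mid\sigma>1]$.
\end{enumerate}

For $r>0$, let $\Pp_r$ be the law of the tree formed by identifying the roots
of the atoms of a Poisson measure with intensity $r\N$. Define
\begin{equation}\label{eq:NB}
\NB=2\N\quad\text{if }\gamma=2,\qquad
\NB=\frac{\gamma(\gamma-1)}{\Gamma(2-\gamma)}\int_0^\infty
r^{-\gamma}\,\Pp_r\,\dd r\quad\text{if }\gamma<2.
\end{equation}
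Recall that $\Pi$ is a Poisson measure with intensity $\dd s\,\NB[\dd T]$. We
write $\Pp$ and $\E$ for probabilities and expectations that involve only
$\Pi$, and we set $S_t=\mass(\Pi_t)$. The only other result on trees that we
quote is Bismut's decomposition, see \cite[Theorem 4.5]{DLG05} and
\cite[Theorem 2.1]{AD13}. It is often written for Laplace functionals, which is
equivalent.

\begin{thm}\label{thm:Bismut}
For all measurable $F\colon[0,\infty)\times\M_p\to[0,\infty]$,
\[
\N\Big[\int_\cT\mu(\dd x)\,F\big(H(x),\M_x^\cT\big)\Big]
=\int_0^\infty\E[F(t,\Pi_t)]\,\dd t.
\]
\end{thm}

We need two well-known properties of $\Pi$. They are also used in
\cite{Nassif}, and we include the computations.

\begin{lemma}\label{lem:Pi}
For all $a,t>0$, the measure $\theta_a(\Pi_t)$ has the same law as $\Pi_{at}$.
The process $S$ is a subordinator with Laplace exponent $\gamma\lambda^\kappa$.
\end{lemma}

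\begin{proof}
The image of $\NB$ under $R_\gamma(\cdot,a)$ is $a\NB$. For $\gamma=2$ this is
the scaling of $\N$. For $\gamma<2$, that scaling sends $\Pp_r$ to $\Pp_{br}$
with $b=a^{1/(\gamma-1)}$, and the change of variable $r'=br$ in \eqref{eq:NB}
produces the factor $b^{\gamma-1}=a$. The image of $\dd s$ under $s\mapsto as$
is $a^{-1}\dd s$. So $\theta_a\Pi$ has the same intensity as $\Pi$, which gives
the first claim.

By the exponential formula, $\sigma$ has Laplace transform
$\exp(-r\lambda^{1/\gamma})$ under $\Pp_r$, and $S$ has Laplace exponent
$\NB[1-\e^{-\lambda\sigma}]$. In both cases of \eqref{eq:NB} this equals
$\gamma(\lambda^{1/\gamma})^{\gamma-1}=\gamma\lambda^\kappa$.
\end{proof}

\section{Zooming in at the root}\label{sec:zoom}
Under $\None$, write $L=H(U)$ and $\Xi=\Xi(\cT,U)$. Thus $\Xi$ lists the
subtrees along $\llbracket\emptyset,U\rrbracket$ after the tree has been
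rescaled to give this branch length $1$, and
\begin{equation}\label{eq:Lambda}
\Lambda^\epsilon=\theta_{L/\epsilon}\big(\Xi_{\f(\epsilon)}\big).
\end{equation}

\begin{lemma}\label{lem:ac}
The law of $(L,\Xi_{1/2})$ under $\None$ is absolutely continuous with respect
to the product measure $\dd t\otimes\Pp(\Pi_{1/2}\in\dd m)$ on
$(0,\infty)\times\M_p$.
\end{lemma}

\begin{proof}
Let $A\subset\M_p$ be measurable with $\Pp(\Pi_1\in A)=0$. Normalizing a tree
does not affect \eqref{eq:Xi}. Using $\sigma^{-1}\mathbf 1_{\{\sigma>1\}}\le1$,
Theorem \ref{thm:Bismut} and Lemma \ref{lem:Pi}, we get
\[
\N[\sigma>1]\,\None[\Xi\in A]
=\N\Big[\frac{\mathbf 1_{\{\sigma>1\}}}{\sigma}
   \int_\cT\mu(\dd x)\,\mathbf 1_A\big(\Xi(\cT,x)\big)\Big]
\le\int_0^\infty\Pp\big(\theta_{1/t}(\Pi_t)\in A\big)\,\dd t=0 .
\]
So the law of $\Xi$ is absolutely continuous with respect to that of $\Pi_1$.

Since $\cT$ has mass $1$, we have $\mass(\Xi)=L^{-1/\kappa}$. Applying the map
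$m\mapsto(\mass(m)^{-\kappa},m_{1/2})$, we see that the law of $(L,\Xi_{1/2})$
is absolutely continuous with respect to that of $(S_1^{-\kappa},\Pi_{1/2})$.
Finally, $S_1-S_{1/2}$ is independent of $\Pi_{1/2}$ and, being a positive
$\kappa$-stable variable, has a density. Hence $S_1^{-\kappa}$ has a density
conditionally on $\Pi_{1/2}$, and the lemma follows from Fubini's theorem.
\end{proof}

We can now prove a uniform version of Theorem \ref{thm:main}, which covers both
of its parts.

\begin{thm}\label{thm:uniform}
Suppose that $\f(\epsilon)\to0$ as $\epsilon\to0$, and let $Y$ be a bounded
measurable function of $(\cT,L)$. Then
\begin{equation}\label{eq:uniform}
\None\big[Y\,G(L,\Lambda^\epsilon)\big]
-\None\big[Y\,G(L,\Pi_{\f(\epsilon)L/\epsilon})\big]
\xrightarrow[\epsilon\to0]{}0,
\end{equation}
uniformly over measurable functions $G\colon(0,\infty)\times\M_p\to[-1,1]$.
\end{thm}

\begin{proof}
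By Lemma \ref{lem:ac} and the Radon--Nikodym theorem, the finite signed measure
$B\mapsto\None[Y\mathbf 1_B(L,\Xi_{1/2})]$ has a density $D(t,m)$ with respect
to the product measure. Put $D_t=D(t,\Pi_{1/2})$. Then
$\int_0^\infty\E|D_t|\,\dd t<\infty$ and, for bounded measurable $F$,
\begin{equation}\label{eq:RN}
\None\big[Y\,F(L,\Xi_{1/2})\big]=\int_0^\infty\E\big[D_t\,F(t,\Pi_{1/2})\big]\,\dd t .
\end{equation}

Let $\epsilon$ be so small that $\delta=\f(\epsilon)\le1/2$, and take
\[
F(t,m)=G\big(t,\theta_{t/\epsilon}(m_\delta)\big)
-\E\big[G(t,\Pi_{\delta t/\epsilon})\big].
\]
By \eqref{eq:Lambda} and the independence of $\Pi$ and $(\cT,L)$, the left-hand
side of \eqref{eq:RN} is the difference in \eqref{eq:uniform}. On the
right-hand side, $F(t,\Pi_{1/2})$ is a function of $\Pi_\delta$, it is bounded
by $2$, and it has mean zero by Lemma \ref{lem:Pi}. We may therefore replace
$D_t$ by $\E[D_t\mid\Pi_\delta]-\E[D_t]$. So the difference in
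\eqref{eq:uniform} is at most
\begin{equation}\label{eq:bound}
2\int_0^\infty\E\Big|\E[D_t\mid\Pi_\delta]-\E[D_t]\Big|\,\dd t
\end{equation}
in absolute value, and this bound does not depend on $G$.

As $\delta\downarrow0$, the $\sigma$-fields generated by $\Pi_\delta$ decrease
to a trivial one. This is Kolmogorov's zero-one law for the independent
restrictions of $\Pi$ to the sets $(\frac1{n+1},\frac1n]\times\T$. By the
$L^1$ convergence theorem for reverse martingales, the integrand in
\eqref{eq:bound} tends to $0$ for a.e.\ $t$. It is dominated by $2\E|D_t|$, so
\eqref{eq:bound} tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\varphi(s,T)=\Phi(s,\mu(T),\norma(T))$ for trees of positive mass, so that
$\langle\mathcal N^\f_\epsilon(U),\Phi\rangle
=\langle\Lambda^\epsilon,\varphi\rangle$. On a product of Polish spaces,
convergence in distribution can be tested on products of bounded continuous
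functions. Hence, by Theorem \ref{thm:uniform}, it is enough to prove the three
convergences with $\Pi_{\f(\epsilon)L/\epsilon}$ in place of
$\Lambda^\epsilon$.

In case (ii) this measure is $\Pi_L$, which gives \eqref{eq:main2}. In case (i)
we have $\f(\epsilon)L/\epsilon\to\infty$ a.s., because $L>0$. As $t\to\infty$,
we have $\langle\Pi_t,\varphi\rangle\to\langle\Pi,\varphi\rangle$ in
$[0,\infty]$ by monotone convergence, and $\Pi_t\to\Pi$ vaguely. This gives
\eqref{eq:main1} and \eqref{eq:vague}.
\end{proof}

\begin{remark}
Every nonnegative measurable $\varphi$ arises in this way: take
$\Phi(s,a,T)=\varphi(s,R_\gamma(T,a^\kappa))$ for $a>0$. So in case (i) the
integrals of all such functions converge, and the class of test functions
chosen to define the vague topology plays no role.
\end{remark}

\section{Asymptotic behavior of the additive functionals}\label{sec:Z}
We now prove Corollary \ref{cor:Z}. The idea that only the subtrees containing
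both $U$ and the highest point contribute comes from \cite{Nassif}. It is easy
to implement here because $\f$ may tend to $0$ arbitrarily slowly.

\begin{proof}[Proof of Corollary \ref{cor:Z}]
We argue along a sequence of values of $(\epsilon,\alpha,\beta)$.

\smallskip\noindent\textbf{Step 1.}
Let $x^*$ be a point of height $\h$, and put
$w(r)=\sigma_{r,U}^\alpha(1-r/\h)^\beta$ for $r\le L$. Since
$\cT\setminus\{\emptyset\}$ is connected, $H(U\wedge x)>0$ for all
$x\ne\emptyset$. So a.s.\ every small enough $\rho>0$ satisfies
$\rho\le H(U\wedge x^*)$, and $\sigma_{\rho,U}\to1$ as $\rho\to0$. Take such a
$\rho$ with $\sigma_{\rho,U}\ge1/2$.

For $r\le\min(\rho,H(x))$, the quantity
$\sigma_{r,x}^\alpha(\h_{r,x}/\h)^\beta$ equals $w(r)$ if $x\in\cT_{r,U}$.
Otherwise it is at most $w(r)$, because then $\sigma_{r,x}\le1/2$ and
$\h_{r,x}\le\h-r$. Being nonincreasing in $r$, it is at most $w(\rho)$ for
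$r\ge\rho$. Therefore
\begin{equation}\label{eq:sandwich}
\sigma_{\rho,U}\int_0^\rho w(r)\,\dd r\le\h^{-\beta}\Z_{\alpha,\beta}
\le\int_0^\rho w(r)\,\dd r+\h\,w(\rho).
\end{equation}

Fix $\delta\in(0,1/2]$. Lemma \ref{lem:ac} and the positivity of $S_{\delta/2}$
give $\sigma_{\delta L,U}<1$ a.s. Hence $w(\delta L)\le q^{\alpha+\beta}$ for a
random $q<1$. As $\liminf\epsilon(\alpha+\beta)>0$, we get
$\epsilon^{-1}w(\delta L)\to0$ a.s. By a diagonal argument, we can choose
$\f(\epsilon)\to0$ so slowly that $\f(\epsilon)/\epsilon\to\infty$ and
$\epsilon^{-1}w(\f(\epsilon)L)\to0$ in probability. By \eqref{eq:sandwich} with
$\rho=\f(\epsilon)L$ and Slutsky's theorem, it suffices to prove the corollary
with $\epsilon^{-1}\int_0^\rho w(r)\,\dd r$ in place of
$\epsilon^{-1}\h^{-\beta}\Z_{\alpha,\beta}$.

\smallskip\noindent\textbf{Step 2.}
For all but countably many $t\le\rho/\epsilon$, we have
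$\sigma_{\epsilon t,U}=1-\epsilon^{1/\kappa}\mass(\Lambda^\epsilon_t)$. Thus
$\epsilon^{-1}\int_0^\rho w(r)\,\dd r=J_\epsilon(\h)$, where
\[
J_\epsilon(y)=\int_0^{\f(\epsilon)L/\epsilon}
\big(1-\epsilon^{1/\kappa}\mass(\Lambda^\epsilon_t)\big)_+^\alpha
\,(1-\epsilon t/y)_+^\beta\,\dd t,\qquad y>0.
\]
Fix $y$. Replacing $\Lambda^\epsilon$ by $\Pi_{\f(\epsilon)L/\epsilon}$ turns
$\mass(\Lambda^\epsilon_t)$ into $S_t$. The resulting integral converges a.s.\
to $J(y)=\int_0^\infty\e^{-pS_t-ct/y}\,\dd t$. Indeed, its integrand converges
pointwise and is eventually dominated by $\e^{-(pS_t+ct/y)/2}$, which is
integrable because $p+c>0$ and $S_t/t\to\infty$. So Theorem \ref{thm:uniform}
gives
\[
\None\big[Y\e^{-\lambda J_\epsilon(y)}\big]\longrightarrow
\None\big[Y\e^{-\lambda J(y)}\big]
\]
for all $\lambda\ge0$ and all bounded measurable functions $Y\ge0$ of $\cT$.

Multiplying $Y$ by indicators and summing, we may replace $y$ by any positive
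measurable function of $\cT$ with countably many values. We apply this to $\h$
rounded up, and to $\h$ rounded down, to an integer power of $1+1/n$. Since
$J_\epsilon$ is nondecreasing and $J$ is continuous, letting $n\to\infty$ gives
the same convergence for $y=\h$. Hence $(\cT,J_\epsilon(\h))$ converges in
distribution to $(\cT,J(\h))$.
\end{proof}

\end{document}
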